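\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\newcommand{\F}{\mathbb F}
\newcommand{\SEL}{\mathrm{SELECT}}
\newcommand{\QRAM}{\mathrm{QRAM}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\tb}{\tau_{\mathrm{bal}}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rank}{rank}

\title{The \(T\)-Count of SELECT Oracles and \(W\) States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
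Let \(N=2^n\ge4\), and let \(\SEL\) be the unitary that applies one of \(N\) Pauli operators according to an \(n\)-qubit address. We implement it exactly with \(2N-4\) \(T\) gates, half the number used by unary iteration. For independent Pauli operators we prove that the constant \(2\) is optimal among circuits whose measurements are deterministic or unbiased: the minimum \(T\)-count in this model satisfies
\[
2N-2n\le\tb(\SEL)\le2N-4 .
\]
The same bounds hold for the \(N\)-qubit \(W\) state, and a query to a quantum memory with \(N\) cells has \(T\)-count \(2N+O(n)\). If arbitrary Pauli measurements are allowed, we obtain the weaker lower bound \(\frac43(N-n)\). The circuits teleport the address into a \(W\) state, and \(O(n)\) ancillas suffice to reach \((2+o(1))N\). The lower bounds compare the stabilizer nullity with a \(2\)-adic valuation on the Barnes--Wall lattice.
\end{abstract}

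\section{Introduction}

Applying an operation chosen by a quantum address is one of the basic tasks of fault-tolerant quantum computation.
It occurs in linear combinations of unitaries \cite{ChildsWiebe}, in qubitization \cite{LowChuang,Babbush}, in table lookup \cite{Babbush,LKS,Berry}, and in quantum random access memory \cite{GLM}.
Its cost is commonly measured by the \(T\)-count, the number of \(T\) gates in a circuit that otherwise consists of Clifford gates and Pauli measurements.

We study the leading constant of this cost.
Throughout, \(n\ge2\) and \(N:=2^n\).
For Pauli operators \((P_j)_{j\in\F_2^n}\) on a target register, put
\[
\SEL:=\sum_{j\in\F_2^n}\ket j\bra j\otimes P_j .
\]
The standard implementation is the unary iteration of Babbush et al.\ \cite{Babbush}.
It uses \(4N-4\) \(T\) gates with a control qubit and \(4N-8\) without one.
It computes the indicator function of each address by means of AND gates, which cost four \(T\) gates each \cite{Jones,Gidney}.
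The \(N\) indicators are linearly independent over \(\F_2\), so a circuit of NOT, XOR and AND gates needs at least \(N-n-1\) AND gates to compute them.
Rearranging the Boolean logic therefore cannot lower the constant \(4\).

When the \(P_j\) satisfy many relations, as in a lookup table with short words, much cheaper circuits exist \cite{LKS,Berry,MotlaghPocrnic}.
The recent preprint \cite{Rotations} lowers the \(T\)-count of table lookup further by using sequences of \(T\) rotations, and still pays four \(T\) gates per AND gate for its unary subroutines.
We call the \(P_j\) \emph{independent} if no product of a nonempty subfamily is a scalar.
For such a family we know of no earlier circuit with leading constant below \(4\).

We write \(\tau\) for the minimum worst-case \(T\)-count of an exact implementation with ancillas, measurements and classical feedforward.
We write \(\tb\) for the same minimum over \emph{balanced} circuits, in which every measurement is deterministic or has two outcomes of probability \(1/2\).
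This restriction on measurements is the one under which Beverland, Campbell, Howard and Kliuchnikov \cite{BCHK} proved their tight bounds on Toffoli counts.
It admits unary iteration, measurement-based uncomputation, and all unitary Clifford+\(T\) circuits that restore their ancillas.
Precise definitions are given in Section~\ref{sec:circuits}.
Let \(e_j\) be the \(N\)-bit string whose only nonzero bit is in position \(j\), and let
\[
W_N:=\frac1{\sqrt N}\sum_{j\in\F_2^n}\ket{e_j}.
\]

\begin{theorem}\label{thm:main}
If the \(P_j\) are independent, then
\begin{align}
2N-2n&\le\tb(\SEL)=\tb(W_N)\le2N-4,\label{eq:main-bal}\\
\tfrac43(N-n)&\le\tau(\SEL)=\tau(W_N)\le2N-4.\label{eq:main-gen}
\end{align}
The upper bound \(2N-4\) holds for every family of Pauli operators.
\end{theorem}

The best earlier lower bound known to us for \(W_N\) is its stabilizer nullity \(N-1\); see \cite{VTM} and \cite[Section~5.2]{LuoLi}.
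Thus the leading constant for \(\SEL\) was known to lie between \(1\) and \(4\).
Theorem~\ref{thm:main} shows that it equals \(2\) for balanced circuits.
For unrestricted circuits it places the constant between \(4/3\) and \(2\), but does not determine it.

The saving survives the addition of a control qubit, and it does not require a large workspace.
It also applies to the query to a memory of \(N\) qubits,
\[
\QRAM_N:\ \ket j\ket d\ket z\longmapsto\ket j\ket d\ket{z+d_j}
\qquad(j\in\F_2^n,\ d\in\F_2^N,\ z\in\F_2).
\]

\begin{theorem}\label{thm:controlled}
For every family of Pauli operators and every integer \(b\) with \(1\le b\le n\), the controlled \(\SEL\) has a balanced circuit with \(2^b+n\) ancillas and \(T\)-count
\begin{equation}\label{eq:tradeoff}
2N\Bigl(1+\frac{b+1}{2^b}\Bigr)-4 .
\end{equation}
Moreover, \(2N-2n\le\tb(\QRAM_N)\le2N+2n-2\).
\end{theorem}

For \(b=1\), formula \eqref{eq:tradeoff} gives the count \(4N-4\) of \cite{Babbush}.
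For \(b=4\) it gives \(\frac{21}8N-4\), and for \(b=\lceil\log_2n\rceil\) it gives \((2+o(1))N\) with fewer than \(3n\) ancillas.

The lower-bound method applies to controlled Clifford gates as well.
For a Clifford unitary \(C\) on \(q\) qubits, let \(\sigma_C\) be the linear map that conjugation by \(C\) induces on the space \(\F_2^{2q}\) of Pauli operators modulo scalars.

\begin{theorem}\label{thm:clifford}
Let \(C\) be a product of Hadamard, phase and controlled-\(Z\) gates, and put \(\rho:=\rank(\sigma_C-1)\).
Then the controlled-\(C\) gate has \(\tb\ge2\rho\) and \(\tau\ge4\rho/3\).
In particular, the controlled swap of two \(m\)-qubit registers has \(\tb=4m\), and the controlled \(H^{\otimes m}\) has \(\tb=2m\).
\end{theorem}

Nullity alone gives \(\rho+1\) here when \(\rho\ge1\).
For robust forms of that bound, and for circuits with \(2\rho+3\) \(T\) gates, see \cite{ControlledClifford}.

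Our circuits are an instance of gate teleportation \cite{GottesmanChuang}.
Resource states that yield a memory query by Clifford operations were constructed by Cesa, Bernien and Pichler \cite{CBP}, who count their cost in Toffoli gates.
We use \(W_N\) itself as the resource.
It encodes a uniform superposition of addresses in unary, and measuring the difference between that address and the input leaves only a known permutation of qubits to correct.
The gain arises because \(W_N\) can be grown by controlled-Hadamard gates, at two \(T\) gates per qubit \cite{GidneyW}.

Our lower bounds use the invariance of the Barnes--Wall lattice under the Clifford group \cite{NRS,KliuchnikovSchoennenbeck}.
The lattice assigns to a state a number \(\delta\), which for states over \(\mathbb Q(i)\) is the \(2\)-adic valuation of the Barnes--Wall norm of Kalra and Sinha \cite{KalraSinha}.
That norm and the related dyadic monotone of \cite{BCHK} have been used as quantities that cannot grow under unbiased measurements.
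Used in this way, they give only \(O(n)\) for \(W_N\).
We use an inequality in the opposite direction: for at least one outcome of an unbiased measurement, \(\delta\) falls by at most \(1\).
Any measurement that is not equivalent to a Clifford gate lowers the nullity \(\nu\) by at least \(1\).
Hence \(\nu-\delta\) does not increase under measurements along a suitable branch, while each \(T\) gate adds at most \(1/2\) to it.

Section~\ref{sec:circuits} fixes the circuit model and recalls the stabilizer nullity.
Section~\ref{sec:lattice} introduces the lattice and its valuation.
Section~\ref{sec:construction} constructs the circuits, and Section~\ref{sec:exclusion} proves the lower bounds and the three theorems.
Section~\ref{sec:conclusion} lists the questions that remain.

\section{Clifford+\texorpdfstring{\(T\)}{T} Circuits and Stabilizer Nullity}
\label{sec:circuits}

\subsection{The Circuit Model}

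Put \(\omega:=e^{i\pi/4}\), \(T:=\operatorname{diag}(1,\omega)\) and \(S:=T^2\).
Let \(H\) be the Hadamard gate, and write \(\ket+:=H\ket0\) and \(\ket T:=T\ket+\).
A Pauli operator is a tensor product of the matrices \(I,X,Y,Z\), multiplied by a power of \(i\).
A Clifford unitary is a unitary that normalizes the group of Pauli operators.
Every Clifford unitary is a scalar multiple of a product of the gates \(H\), \(S\) and \(\CZ\).
A stabilizer state is the image of \(\ket{0\cdots0}\) under a Clifford unitary.

A \emph{circuit} is a finite decision tree.
Each step appends an ancilla in the state \(\ket0\), applies a Clifford unitary, applies a \(T\) gate, or measures a Hermitian Pauli operator.
The choice of step may depend on all earlier outcomes.
An ancilla is removed by measuring \(Z\) on it, and all ancillas must have been removed at the end.
The \(T\)-count is the largest number of \(T\) gates on a branch.
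Since \(T^\dagger=S^\dagger T\), a \(T^\dagger\) gate counts as one \(T\) gate.

A circuit \emph{implements} an isometry \(U\) if the linear map of every branch is a scalar multiple of \(U\).
It \emph{prepares} a nonzero vector \(x\) if, on the input \(\ket{0\cdots0}\), every branch ends with a multiple of \(x\).
It is \emph{balanced} if, conditionally on any earlier outcomes, every measurement has outcome probabilities in \(\{0,\frac12,1\}\).
This includes the measurements that remove ancillas.
For an isometry, the condition is imposed for every input state, possibly entangled with a reference system.

\subsection{Three Standard Gadgets}

\begin{lemma}\label{lem:gadgets}
The following operations have balanced circuits.
\begin{enumerate}
\item[\textup{(i)}] The map \(\ket{a,b}\mapsto\ket{a,b,ab}\) uses four \(T\) gates and no further ancilla. A qubit holding the product of two other qubits can be erased with no \(T\) gate.
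\item[\textup{(ii)}] The controlled-\(H\) gate uses two \(T\) gates and no ancilla.
\item[\textup{(iii)}] A \(T\) gate can be applied with no \(T\) gate by consuming one copy of \(\ket T\).
\end{enumerate}
\end{lemma}

\begin{proof}
The first circuit in (i) is that of \cite{Jones,Gidney}.
For the erasure, apply \(H\) to the qubit holding \(ab\) and measure it.
Both outcomes have probability \(1/2\).
The outcome \(1\) leaves the phase \((-1)^{ab}\), which a \(\CZ\) gate removes.

For (ii), the matrix \(A:=\exp(-i\pi Y/8)\) is a scalar multiple of \((SH)T(SH)^\dagger\) and satisfies \(AZA^\dagger=H\).
Hence the controlled-\(H\) gate equals \((I\otimes A)\,\CZ\,(I\otimes A^\dagger)\).

For (iii), apply a CNOT gate from the data qubit to \(\ket T\) and measure the latter.
The two outcomes apply \(T/\sqrt2\) and \(\omega T^\dagger/\sqrt2\) to the data, and the second is corrected by \(S\).
\end{proof}

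\subsection{Stabilizer Nullity}

For a nonzero vector \(x\) on \(q\) qubits, let \(\Stab(x)\) be the group of Pauli operators that fix \(x\).
Following \cite{BCHK}, the stabilizer nullity is
\[
\nu(x):=q-\log_2\lvert\Stab(x)\rvert .
\]
It is invariant under Clifford unitaries, and the definition gives
\begin{equation}\label{eq:nullity-append}
\nu(x\otimes\ket0)=\nu(x\otimes\ket1)=\nu(x),
\qquad
\nu(x\otimes\ket T)\le\nu(x)+1 .
\end{equation}
The next lemma is from \cite[Section~2.1]{BCHK}. We include its short proof.

\begin{lemma}\label{lem:dichotomy}
Let \(P\) be a Hermitian Pauli operator, let \(x\ne0\), and put \(x_\pm:=\frac12(I\pm P)x\).
Then one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] One of \(x_+,x_-\) is a nonzero multiple of \(Cx\) for a Clifford unitary \(C\).
\item[\textup{(b)}] Both \(x_+\) and \(x_-\) are nonzero, and \(\nu(x_\pm)\le\nu(x)-1\).
\end{enumerate}
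\end{lemma}

\begin{proof}
If \(Px=\pm x\), then (a) holds with \(C=I\).
If \(P\) anticommutes with some \(Q\in\Stab(x)\), then \(C:=(I+PQ)/\sqrt2\) is a Clifford unitary and \(Cx=\sqrt2\,x_+\).
In the remaining case both vectors are nonzero, and \(\Stab(x_\pm)\) contains both \(\Stab(x)\) and the new element \(\pm P\).
\end{proof}

We call the measurement \emph{essential} in case (b).

\begin{lemma}\label{lem:W-nullity}
We have \(\nu(W_N)=N-1\).
\end{lemma}

\begin{proof}
Suppose that a multiple of \(X^aZ^c\) fixes \(W_N\), where \(a,c\in\F_2^N\).
Translation by \(a\) then permutes the strings \(e_j\).
If \(a\ne0\), then \(a=e_j+e_k\) with \(j\ne k\), and \(a+e_l\) has weight \(3\) for any third index \(l\).
Hence \(a=0\), and all entries of \(c\) are equal.
It follows that \(\Stab(W_N)=\{I,-Z^{\otimes N}\}\).
\end{proof}

\section{The Barnes--Wall Lattice over \texorpdfstring{\(\mathbb Z[\omega]\)}{Z[omega]} and Its Valuation}
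\label{sec:lattice}

\subsection{Invariance under Clifford Unitaries}

Let \(K:=\mathbb Q(\omega)\), which contains \(i\) and \(\sqrt2\).
The prime \(2\) is totally ramified in \(K\).
Hence there is a unique valuation \(\val:K\to\frac14\mathbb Z\cup\{\infty\}\) with \(\val(2)=1\), and it satisfies
\[
\val(1-\omega)=\tfrac14,
\qquad
\val(\sqrt2)=\tfrac12 .
\]
By uniqueness it is invariant under complex conjugation, so
\begin{equation}\label{eq:conjugation}
\val(c\overline c)=2\val(c)\qquad(c\in K).
\end{equation}

Put \(\beta_0:=\ket0\) and \(\beta_1:=\ket+\), and let \(\beta_a:=\beta_{a_1}\otimes\cdots\otimes\beta_{a_q}\) for \(a\in\F_2^q\).
The Barnes--Wall lattice on \(q\) qubits is
\[
L_q:=\bigoplus_{a\in\F_2^q}\mathbb Z[\omega]\,\beta_a\subseteq K^{2^q};
\]
up to scaling, this is the tensor-product model of \cite{NRS,KliuchnikovSchoennenbeck}.
For \(x=\sum_ac_a\beta_a\in K^{2^q}\), define
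\[
\val(x):=\min_a\val(c_a).
\]
The definition gives
\begin{equation}\label{eq:val-rules}
\begin{gathered}
\val(cx)=\val(c)+\val(x),
\qquad
\val(x\otimes y)=\val(x)+\val(y),\\
\val(x+y)\ge\min\{\val(x),\val(y)\}.
\end{gathered}
\end{equation}
We will use the expansions
\begin{equation}\label{eq:expansions}
\ket1=\sqrt2\,\beta_1-\beta_0,
\qquad
\ket T=\omega\beta_1+\frac{1-\omega}{\sqrt2}\,\beta_0 .
\end{equation}
In particular, \(\val(\ket0)=\val(\ket1)=0\) and \(\val(\ket T)=-1/4\).

\begin{lemma}\label{lem:invariance}
If \(C\) is a Clifford unitary with entries in \(K\), then \(\val(Cx)=\val(x)\) for every \(x\in K^{2^q}\).
\end{lemma}

\begin{proof}
The gate \(H\) interchanges \(\beta_0\) and \(\beta_1\).
The gate \(S\) fixes \(\beta_0\), and \(S\beta_1=i\beta_1+\overline\omega\beta_0\).
The gate \(\CZ\) fixes \(\beta_{00}\), \(\beta_{01}\) and \(\beta_{10}\), and
\[
\CZ\,\beta_{11}=\beta_{11}-\ket{11}
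=-\beta_{11}+\sqrt2\,(\beta_{01}+\beta_{10})-\beta_{00}.
\]
Thus each of these gates, acting on any of the qubits, maps \(L_q\) into itself and cannot decrease the valuation.
Each has finite order, so it preserves the valuation.

Now write \(C=uC_0\), where \(C_0\) is a product of these gates and \(u\) is a scalar.
Both matrices are unitary with entries in \(K\), so \(u\in K\) and \(u\overline u=1\).
Equation \eqref{eq:conjugation} gives \(\val(u)=0\).
\end{proof}

Global phases do not affect a circuit.
From now on we therefore take all its Clifford gates to have entries in \(K\).

\begin{lemma}\label{lem:flat}
Let \(y\in K^{2^q}\) be a unit vector whose support in the computational basis is an affine subspace and whose nonzero entries have equal modulus.
Then \(\val(y)\le0\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:invariance}, we may apply \(X\) and CNOT gates and assume that \(y=y'\otimes\ket{0\cdots0}\), where \(y'\) has full support on \(k\) qubits.
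Among the basis vectors \(\beta_a\) on these qubits, only \(\beta_{1\cdots1}\) has a nonzero entry at \(\ket{1\cdots1}\), and that entry is \(2^{-k/2}\).
The coefficient of \(\beta_{1\cdots1}\) in \(y'\) therefore has modulus \(1\).
By \eqref{eq:conjugation}, its valuation is \(0\).
\end{proof}

\subsection{Norm Divisibility and Pauli Measurements}

For nonzero \(x\in K^{2^q}\), define
\[
\delta(x):=\val(\langle x,x\rangle)-2\val(x).
\]
For a primitive lattice vector, this is the exponent of \(2\) in its squared length.
By \eqref{eq:conjugation}, \eqref{eq:val-rules} and Lemma~\ref{lem:invariance}, the function \(\delta\) is invariant under nonzero scalars in \(K\) and under Clifford unitaries, and it is additive under tensor products.
We have
\begin{equation}\label{eq:delta-values}
\delta(\ket0)=\delta(\ket1)=0,
\qquad
\delta(\ket T)=\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:splitting}
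Let \(x\in K^{2^q}\) be nonzero, let \(P\) be a Hermitian Pauli operator, and put \(x_\pm:=\frac12(I\pm P)x\).
There is a sign \(\varepsilon\) such that \(x_\varepsilon\ne0\) and
\[
\val(x_\varepsilon)\le\val(x).
\]
If this outcome has probability \(1/2\), then \(\delta(x_\varepsilon)\ge\delta(x)-1\).
\end{lemma}

\begin{proof}
The first assertion follows from \(x=x_++x_-\) and \eqref{eq:val-rules}.
If the probability is \(1/2\), then \(\val(\langle x_\varepsilon,x_\varepsilon\rangle)=\val(\langle x,x\rangle)-1\), which gives the second.
\end{proof}

\begin{lemma}\label{lem:W-delta}
We have \(\delta(W_N)\le n-1\).
\end{lemma}

\begin{proof}
Put \(x:=\sum_j\ket{e_j}\), so that \(\val(\langle x,x\rangle)=n\).
By \eqref{eq:expansions}, \(\ket1\equiv\ket0\) modulo \(\sqrt2\,L_1\).
Hence every \(\ket{e_j}\) is congruent to \(\ket{0\cdots0}\) modulo \(\sqrt2\,L_N\).
Since \(N\) is even, \(x\in\sqrt2\,L_N\), and so \(\val(x)\ge1/2\).
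\end{proof}

\section{Construction of the Circuits}
\label{sec:construction}

\subsection{Growing and Erasing a Unary Register}

Given a qubit, append an ancilla, apply a controlled-\(H\) gate from the qubit to the ancilla, and then apply a CNOT gate in the opposite direction.
This \emph{splitter} uses two \(T\) gates and acts by
\[
\ket0\longmapsto\ket{00},
\qquad
\ket1\longmapsto\frac{\ket{10}+\ket{01}}{\sqrt2}.
\]
For \(B=2^b\), a binary tree of \(B-1\) splitters therefore implements
\begin{equation}\label{eq:tree}
\ket0\longmapsto\ket{0\cdots0},
\qquad
\ket1\longmapsto W_B
\end{equation}
with \(2B-2\) \(T\) gates.
To prepare \(W_N\) we may omit the first splitter, because \(W_2\) is a stabilizer state.
This gives the known bound \cite{GidneyW}
\begin{equation}\label{eq:W-upper}
\tb(W_N)\le2N-4 .
\end{equation}

For \(z\in\F_2\), the string \(ze_j\) is \(e_j\) if \(z=1\) and is zero if \(z=0\).
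The following measurement-based erasure is also standard; compare \cite{Gidney,Berry}.

\begin{lemma}\label{lem:erase}
The map \(\ket z\ket j\ket{ze_j}\mapsto\ket z\ket j\), where \(z\in\F_2\) and \(j\in\F_2^b\), has a balanced circuit with no \(T\) gate.
\end{lemma}

\begin{proof}
For a string \(p\) of length at most \(b\), let \(u_p\) equal \(z\) if \(p\) is a prefix of \(j\), and \(0\) otherwise.
Suppose that the last register holds the bits \(u_p\) for all \(p\) of length \(l\ge1\); initially this is true for \(l=b\).
For \(p\) of length \(l-1\) we have
\[
u_{p0}+u_{p1}=u_p,
\qquad
u_{p1}=u_p\,j_l .
\]
A CNOT gate replaces \(u_{p0}\) by \(u_p\), after which Lemma~\ref{lem:gadgets}(i) erases \(u_{p1}\).
Doing this for every \(p\) lowers \(l\) by one.
At \(l=0\) only a copy of \(z\) remains, and a CNOT gate clears it.
\end{proof}

\subsection{Teleporting the Address}

\begin{proposition}\label{prop:teleport}
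For every family of Pauli operators,
\[
\tb(\SEL)\le\tb(W_N),
\qquad
\tau(\SEL)\le\tau(W_N).
\]
\end{proposition}

\begin{proof}
Write the input as \(\sum_j\ket j\otimes\varphi_j\), where the vectors \(\varphi_j\) belong to the target and any reference system.
Prepare \(W_N\) on ancillas, and append an \(n\)-qubit index register.
The strings \(e_k\) form a basis of \(\F_2^N\), so there is a linear map sending \(e_k\) to \(k\) for every \(k\).
CNOT gates from the unary register and from the address can therefore produce
\[
\frac1{\sqrt N}\sum_{j,k}\ket j\otimes\varphi_j\otimes\ket{e_k}\ket{j+k}.
\]
Measure the index register.
The outcome \(r\in\F_2^n\) leaves
\[
\frac1{\sqrt N}\sum_j\ket j\otimes\varphi_j\otimes\ket{e_{j+r}}.
\]
Every \(r\) has probability \(1/N\), so each of the \(n\) measurements is unbiased.
Move the unary qubit in position \(k\) to position \(k+r\), for every \(k\).
This permutation is a Clifford unitary, and the normalized state becomes
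\[
\sum_j\ket j\otimes\varphi_j\otimes\ket{e_j}.
\]
For each \(k\), apply \(P_k\) to the target, controlled by the unary qubit in position \(k\).
These gates are Clifford, and together they replace \(\varphi_j\) by \(P_j\varphi_j\).
Finally, erase the unary register by Lemma~\ref{lem:erase} with \(z=1\).
All steps after the preparation of \(W_N\) are balanced and use no \(T\) gate.
\end{proof}

\begin{proposition}\label{prop:converse}
If the \(P_j\) are independent, then any circuit for \(\SEL\) yields a circuit for \(W_N\) with the same \(T\)-count, which is balanced if the original circuit is.
The same is true of any circuit for \(\QRAM_N\).
\end{proposition}

\begin{proof}
Let the target have \(q\) qubits, and let \(E\) be the circuit of \(H\) and CNOT gates that maps \(\ket{0\cdots0}\) to
\begin{equation}\label{eq:Bell}
\Phi:=2^{-q/2}\sum_{v\in\F_2^q}\ket v\ket v .
\end{equation}
Then \(E^{-1}(X^aZ^c\otimes I)\Phi=\pm\ket c\ket a\).
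Apply \(\SEL\) to the address \(\ket+^{\otimes n}\) and the first half of \(\Phi\), and then apply \(E^{-1}\).
The result is
\[
\frac1{\sqrt N}\sum_ju_j\ket j\ket{p_j},
\]
where each \(u_j\) is a power of \(i\) and the strings \(p_j\in\F_2^{2q}\) are linearly independent.
A CNOT circuit maps each \(p_j\) to \(e_j\) padded with zeros.
A power of \(S\) on the qubit in position \(j\) removes \(u_j\), and CNOT gates clear the address.
What remains is \(W_N\) together with qubits in the state \(\ket0\).

For \(\QRAM_N\), take the address \(\ket+^{\otimes n}\), the memory \(\ket+^{\otimes N}\), and the output qubit \(H\ket1\).
After the query, Hadamard gates on the memory and the output give \(N^{-1/2}\sum_j\ket j\ket{e_j}\ket1\).
The address is cleared as before.
\end{proof}

\subsection{Controlled Circuits with Few Ancillas}

With a control qubit, the measured index must be uniform for both values of the control, since otherwise it would reveal that value.
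This costs two further \(T\) gates per address bit.

\begin{lemma}\label{lem:controlled}
Let \(b\ge1\) and \(B=2^b\).
A controlled \(\SEL\) with a \(b\)-qubit address has a balanced circuit with \(B+b\) ancillas and \(2B+2b-2\) \(T\) gates.
\end{lemma}

\begin{proof}
Let \(z\) be the value of the control.
Copy it to an ancilla and apply \eqref{eq:tree} to the copy.
Append a \(b\)-qubit index register, and add to it the image of the unary register under the linear map \(e_k\mapsto k\).
For \(z=0\), both registers are still zero.
Now apply \(H\) to each index qubit, controlled on \(z=0\).
For both values of \(z\), the ancillas are then in the state
\[
\frac1{\sqrt B}\sum_{k\in\F_2^b}\ket{ze_k}\ket k .
\]
We have used \((2B-2)+2b\) \(T\) gates.

Add the address \(j\) to the index register and measure that register.
For every \(z\) and \(j\), the outcome \(r\) leaves \(B^{-1/2}\ket{ze_{j+r}}\).
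Thus \(r\) is uniform, and a permutation of qubits produces \(\ket{ze_j}\).
Apply the controlled Pauli operators as in Proposition~\ref{prop:teleport}, and erase the unary register by Lemma~\ref{lem:erase}.
\end{proof}

\begin{proposition}\label{prop:tradeoff}
For \(1\le b\le n\), the controlled \(\SEL\) has a balanced circuit with \(2^b+n\) ancillas and the \(T\)-count \eqref{eq:tradeoff}.
\end{proposition}

\begin{proof}
We treat the first \(n-b\) address bits by the recursion of \cite{Babbush} and the last \(b\) by Lemma~\ref{lem:controlled}.
Suppose that \(m>b\) address bits remain, the first of which is \(j_1\), and that the current control is \(z\).
Compute \(y=zj_1\) by Lemma~\ref{lem:gadgets}(i).
A CNOT gate from \(z\) changes \(y\) to \(z(1+j_1)\), which serves as the control for the addresses beginning with \(0\).
A second CNOT gate restores \(zj_1\), which serves as the control for the addresses beginning with \(1\).
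Then erase \(y\).

The resulting \(T\)-counts satisfy
\[
c_m=2c_{m-1}+4,
\qquad
c_b=2^{b+1}+2b-2 .
\]
Hence \(c_n=2^{n-b}(c_b+4)-4\), which is \eqref{eq:tradeoff}.
At most \((n-b)+(2^b+b)\) ancillas are present at any time.
\end{proof}

\section{Exclusion of Cheaper Circuits}
\label{sec:exclusion}

In this section, removed ancillas are kept in their measured states.
Every branch of a circuit preparing \(x\) then ends with a multiple of \(x\otimes\ket v\) for some bit string \(v\).

\subsection{Balanced Circuits}

\begin{proposition}\label{prop:balanced}
If a balanced circuit of \(T\)-count \(t\) prepares \(x\in K^{2^q}\), then
\[
t\ge2\bigl(\nu(x)-\delta(x)\bigr).
\]
\end{proposition}

\begin{proof}
Replace every \(T\) gate by Lemma~\ref{lem:gadgets}(iii), appending a copy of \(\ket T\) when it is needed.
The circuit remains balanced, and each branch appends at most \(t\) copies.
All intermediate vectors have entries in \(K\).
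We follow one branch and track
\[
\mu(y):=\nu(y)-\delta(y),
\]
where \(y\) is the current vector.
Initially \(\mu=0\).

Clifford unitaries and ancillas \(\ket0\) leave \(\mu\) unchanged.
By \eqref{eq:nullity-append} and \eqref{eq:delta-values}, appending \(\ket T\) increases \(\mu\) by at most \(1/2\).
At a measurement we distinguish the two cases of Lemma~\ref{lem:dichotomy}.

\medskip\noindent\textit{Case 1: the measurement is not essential.}
Choose an outcome for which the new vector is proportional to a Clifford image of \(y\).
Then \(\mu\) is unchanged.

\medskip\noindent\textit{Case 2: the measurement is essential.}
Both outcomes are possible, so both have probability \(1/2\).
Choose the outcome given by Lemma~\ref{lem:splitting}.
Then \(\nu\) falls by at least \(1\) and \(\delta\) falls by at most \(1\), so \(\mu\) does not increase.

\medskip
The branch thus ends with a nonzero vector \(y\) satisfying \(\mu(y)\le t/2\).
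Since \(y\) is a multiple of \(x\otimes\ket v\), equations \eqref{eq:nullity-append} and \eqref{eq:delta-values} give \(\mu(y)=\mu(x)\).
\end{proof}

\subsection{Arbitrary Measurements}

Without the restriction on probabilities we cannot control the valuation of \(\langle y,y\rangle\).
Instead we compare the current vector with the vector obtained from it by undoing the \(T\) gates.

\begin{proposition}\label{prop:general}
Suppose that \(d\) Pauli measurements turn \(x\) into a multiple of a stabilizer state, whatever their outcomes.
If a circuit of \(T\)-count \(t\) prepares \(x\), then
\[
t\ge\tfrac43\bigl(\nu(x)-d\bigr).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gadgets}(iii), we may assume that the circuit has no \(T\) gates and starts from
\[
y_0:=D\bigl(\ket+^{\otimes t}\otimes\ket{0\cdots0}\bigr),
\qquad
D:=T^{\otimes t}\otimes I,
\]
with all ancillas already present.
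At the end of each branch, measure the unused copies of \(\ket T\) in the computational basis.
Then perform the \(d\) measurements on \(x\).

We follow one branch, keeping a vector \(y\) proportional to the current state and a Clifford unitary \(C\).
Let \(r\) be the number of essential measurements so far.
We maintain the inequalities
\begin{equation}\label{eq:invariants}
\val(y)\le-\frac t4,
\qquad
\val(D^{-1}C^{-1}y)\ge-r .
\end{equation}
They hold initially with \(y=y_0\) and \(C=I\), by \eqref{eq:expansions}.

At a Clifford gate \(C'\), replace \((y,C)\) by \((C'y,C'C)\).
At a measurement that is not essential, do the same with the outcome and the unitary supplied by Lemma~\ref{lem:dichotomy}(a).
By Lemma~\ref{lem:invariance}, these steps preserve \eqref{eq:invariants}.

At an essential measurement of \(P\), keep \(C\) and replace \(y\) by the vector \(y_\varepsilon=\frac12(I+\varepsilon P)y\) of Lemma~\ref{lem:splitting}.
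This preserves the first inequality.
For the second, put \(Q:=D^{-1}C^{-1}PCD\), so that
\[
D^{-1}C^{-1}y_\varepsilon=\tfrac12(I+\varepsilon Q)\,D^{-1}C^{-1}y .
\]
The operator \(C^{-1}PC\) is a Pauli operator, and \(T^\dagger ZT=Z\) and \(T^\dagger XT=(X-Y)/\sqrt2\) are Clifford unitaries.
Hence \(Q\) is a Clifford unitary with entries in \(K\).
By Lemma~\ref{lem:invariance} and \eqref{eq:val-rules}, the second valuation falls by at most \(1\), while \(r\) increases by \(1\).

At the end of the branch, \(y\) is a multiple of a stabilizer state.
Thus \(C^{-1}y=\alpha s\), where \(\alpha\in K\) and \(s\) is obtained from \(\ket{0\cdots0}\) by the gates \(H\), \(S\) and \(\CZ\).
Lemma~\ref{lem:invariance} gives \(\val(s)=0\), and hence \(\val(\alpha)=\val(y)\).
A stabilizer state has entries of equal modulus on an affine subspace and vanishes elsewhere \cite{DehaeneDeMoor}.
Since \(D\) is a diagonal unitary, Lemma~\ref{lem:flat} applies to \(D^{-1}s\).
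Therefore
\[
-r\le\val(\alpha)+\val(D^{-1}s)\le-\frac t4 .
\]

On the other hand, the nullity starts at no more than \(t\), never increases along our branch, and falls at every essential measurement.
It equals \(\nu(x)\) just before the last \(d\) measurements.
Hence \(r\le t-\nu(x)+d\).
Together with \(r\ge t/4\), this proves the proposition.
\end{proof}

\subsection{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equalities follow from Propositions~\ref{prop:teleport} and~\ref{prop:converse}.
The upper bounds follow from Proposition~\ref{prop:teleport} and \eqref{eq:W-upper}, neither of which requires independence.
By Proposition~\ref{prop:balanced} and Lemmas~\ref{lem:W-nullity} and~\ref{lem:W-delta},
\[
\tb(W_N)\ge2\bigl((N-1)-(n-1)\bigr)=2N-2n .
\]
For \(1\le l\le n-1\), measure the product of \(Z\) over all positions \(k\) with \(k_l=1\).
These measurements determine the first \(n-1\) bits of the occupied position.
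They leave \(W_2\) on two qubits and \(\ket0\) on the others, which is a stabilizer state.
Proposition~\ref{prop:general} with \(d=n-1\) gives \(\tau(W_N)\ge\frac43(N-n)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:controlled}]
The first assertion is Proposition~\ref{prop:tradeoff}.
Conjugating \(\QRAM_N\) by \(H\) on the output qubit gives the diagonal gate with entries \((-1)^{zd_j}\).
This is a controlled \(\SEL\) in which \(P_j\) is \(Z\) on the memory cell \(j\).
The choice \(b=n\) therefore gives \(2N+2n-2\) \(T\) gates.
The lower bound follows from Proposition~\ref{prop:converse} and \eqref{eq:main-bal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clifford}]
We may assume that \(\rho\ge1\).
With \(\Phi\) as in \eqref{eq:Bell}, a circuit for the controlled-\(C\) gate prepares
\[
x:=\ket0\otimes\Phi+\ket1\otimes(C\otimes I)\Phi
\]
from the stabilizer state \(\ket+\otimes\Phi\).
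Both summands have valuation \(0\), and \(\langle x,x\rangle=2\).
Hence \(\delta(x)\le1\).

We next count \(\Stab(x)\).
An element acting as \(X\) or \(Y\) on the control would make \((C\otimes I)\Phi\) proportional to a Pauli image of \(\Phi\).
Then \(C\) would be a multiple of a Pauli operator, contrary to \(\rho\ge1\).
So every element is \(I\otimes R\) or \(Z\otimes R\), where \(R\) fixes \(\Phi\) and has \((C\otimes I)\Phi\) as an eigenvector.
The eigenvalue determines which of the two forms occurs.
The first condition says that \(R=P\otimes\overline P\) for a Pauli operator \(P\), and the second says that \(\sigma_C\) fixes the class of \(P\).
Thus \(\lvert\Stab(x)\rvert=2^{2q-\rho}\), and \(\nu(x)=\rho+1\).

Proposition~\ref{prop:balanced} now gives \(\tb\ge2\rho\).
Measuring the control leaves a stabilizer state, so Proposition~\ref{prop:general} with \(d=1\) gives \(\tau\ge4\rho/3\).

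The swap of two \(m\)-qubit registers has \(\rho=2m\).
Its controlled version consists of CNOT gates and \(m\) Toffoli gates, each costing four \(T\) gates by Lemma~\ref{lem:gadgets}(i).
The gate \(H^{\otimes m}\) has \(\rho=m\), and Lemma~\ref{lem:gadgets}(ii) gives the matching circuit.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Selecting one of \(N\) independent Pauli operators has the same \(T\)-count as preparing \(W_N\).
For balanced circuits this count is \(2N-O(\log N)\), half that of unary iteration.
The construction moves all non-Clifford gates into the preparation of a \(W\) state.
The lower bound follows a branch on which the valuation of the state in the Barnes--Wall lattice stays small.

Two gaps remain.
For balanced circuits, the bounds \(2N-2n\) and \(2N-4\) agree only for \(N=4\), and the first open case is \(10\le\tb(W_8)\le12\).
For arbitrary measurements, we have not decided whether biased outcomes can bring the leading constant below \(2\).
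Our lower bounds concern exact circuits and the worst case over outcomes; it would also be interesting to find the constants for approximate circuits and for the expected \(T\)-count.

\section{Statement on the Use of Generative AI}

This paper, including its proofs, was written by an AI language model. No computer calculation is used in the arguments.

\end{document}
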